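# A Polynomial-Time Sequential Test for Log-Concavity in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can log-concavity on $\mathbb R^d$ be tested without paying a price exponential in $d$? The usual remedy is to test random projections, but these can miss a bimodal direction with overwhelming probability. We show that *all* low-dimensional projections can be tested at once, in polynomial time. For fixed $k$ and $\varepsilon$, we construct an e-process for the log-concave class that rejects every law having a $k$-dimensional marginal $\varepsilon$-far from log-concave in halfspace (Kolmogorov) distance. At level $\alpha$ it uses $d^{O(1/\varepsilon^2)}+O(\varepsilon^{-2}\log(1/\alpha))$ observations in expectation, and computation polynomial in $d$. The alternative needs neither a density nor any moments, and validity survives contamination of order $\varepsilon$. The second term in the bound is optimal among all tests, and the exponent in the first matches a statistical query lower bound. The test rests on a structure theorem: up to independent Gaussian noise, every marginal of a log-concave law is a marginal taken inside one of polynomially many subspaces of bounded dimension.

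## 1 Introduction

Log-concavity is a standard nonparametric replacement for Gaussianity. It permits density estimation without tuning parameters [Sam18], it is a common hypothesis on covariates in learning theory, and its failure is a classical sign of mixing [Wal02]. The assumption is often made in high dimensions, where it is hardest to check.

Dunn et al. [DGWR21] obtained a valid test in general dimension by universal inference. Gangrade, Rinaldo and Ramdas [GRR23] studied the sequential problem. They proved that the null admits no nontrivial test supermartingale in the data filtration, and that universal inference supplies a consistent e-process. Against Lipschitz densities on a box, bounded above and below and at Hellinger distance $h$ from the null, their expected rejection time is $\widetilde O(h^{-2(d+3)})$. The dimension also hurts in practice. In their simulations, the separation needed to detect a two-component Gaussian mixture grows from about $6$ at $d=1$ to over $1000$ at $d=4$. They suggest projections as the way forward. Later work determines which i.i.d. nulls admit power-one tests [RR26a, Ram26], but it concerns existence and asymptotic rates rather than computation in high dimensions.

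This paper gives a test whose sample size and running time are polynomial in $d$ against every alternative that is visible in a projection of fixed dimension. We first fix the setting and then describe the results.

### 1.1 Problem setup and background

*Spaces and measures.* We observe i.i.d. vectors $X_1,X_2,\dots$ with an arbitrary law $P$ on $\mathbb R^d$, $d\ge2$, and write $P_n$ for the empirical law of the first $n$. A law is isotropic if it has mean zero and covariance $\mathrm{Id}$. The letters $c,C$ denote positive universal constants that may change between occurrences.

*Log-concave measures.* Let $\mathcal L_k$ be the set of laws on $\mathbb R^k$ with a log-concave density. The null hypothesis is $P\in\mathcal L_d$, with unrestricted mean and covariance.

**Sequential tests and e-processes.** A test is a stopping time $\tau$ at which the null is rejected. It is $\alpha$-valid if $\mathbb P(\tau<\infty)\le\alpha$ under every null law. An e-process is a nonnegative adapted process with $\mathbb E E_\tau\le1$ for every stopping time and every null law. It yields the $\alpha$-valid test $\tau_\alpha=\inf\{t:E_t\ge1/\alpha\}$. The filtration may include independent randomisation.

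**Distance from log-concavity.** Without smoothness, no sample size suffices against all Hellinger-separated alternatives, because a mixture of very many narrow bumps can imitate a Gaussian. We use the halfspace distance
$$d_{\rm hs}(P,Q)=\sup\{|P(H)-Q(H)|:H\text{ a closed halfspace}\},$$
which is the Kolmogorov distance on the line.

**Definition.** For $1\le k\le d$, let
$$\Delta_k(P)=\sup_J\ \inf_{L\in\mathcal L_k}d_{\rm hs}(J_\#P,L),$$
where $J$ ranges over surjective linear maps $\mathbb R^d\to\mathbb R^k$.

This quantity is affine invariant, nondecreasing in $k$, and zero on $\mathcal L_d$. It detects a dip in any direction. Indeed, for adjacent intervals $I_1,I_2,I_3$ of equal length, every $L\in\mathcal L_1$ has $L(I_2)\ge\min\{L(I_1),L(I_3)\}$. So if $R$ is a one-dimensional marginal of $P$,
$$\min\{R(I_1),R(I_3)\}\ge R(I_2)+a\quad\Longrightarrow\quad\Delta_1(P)\ge a/4.\tag{1}$$

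### 1.2 The Failure of Random Projections, and the Structure of Marginals

Consider the equal mixture of $N(\pm\mu e/2,\mathrm{Id})$, with $|e|=1$ and $\mu>2$, which is the test case in [GRR23]. Its marginal along a unit vector $u$ is log-concave unless $|\langle u,e\rangle|>2/\mu$. For uniformly random $u$ this event has probability at most $2e^{-2d/\mu^2}$. Hence testing log-concavity along random directions requires exponentially many directions, although $\Delta_1$ is bounded below independently of $d$. Searching the whole sphere needs few observations but takes exponential time.

For a product measure the search can be shortened. By the Berry–Esseen theorem, only the few large coordinates of a direction matter, and the rest contribute Gaussian noise. A general log-concave law has no preferred coordinates, yet it behaves in the same way.

**Theorem (Informal).** *Every isotropic log-concave law has a list of polynomially many subspaces of bounded dimension such that each marginal is close to a marginal inside a listed subspace, plus independent Gaussian noise.*

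The central limit theorem for convex sets [Kla07] says that most directions are Gaussian. The statement above describes all directions, including the exceptional ones.

### 1.3 A Test Using Data-Driven Projections

The structure theorem uses only a finite set of eigenvalue inequalities on moments. The test downweights observations until these inequalities hold, and rejects if too much weight is lost. It then generates the list and checks the resulting low-dimensional marginals. A non-log-concave projection must show up in one of these two stages.

**Theorem (Informal).** *For fixed $k$ and $\varepsilon$, there is a polynomial-time e-process for $\mathcal L_d$ such that $\Delta_k(P)\ge\varepsilon$ implies $\mathbb E\tau_\alpha\le d^{C/\varepsilon^2}+C\varepsilon^{-2}\log(1/\alpha)$.*

The closest algorithmic work verifies particular consequences of log-concavity. There are efficient certificates of moment bounds [KS17, Sto26], and testers of weak anti-concentration built on them [GKSV23]. Bakshi et al. [BKRTV24] certify anti-concentration in quasi-polynomial time for product-like laws, by splitting directions into sparse and dense parts. To our knowledge, no earlier polynomial-time procedure tests log-concavity of all marginals, even for $k=1$.

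We borrow several tools. Gaussian contractions of tensors were analysed by Ma, Shi and Steurer [MSS16], and related covering arguments appear in [BH15]. The energy increment is that of weak regularity lemmas [FK99], and the downweighting step adapts the filter of robust statistics [DKKLMS19]. Appell polynomials are prominent in the recent proofs of the Kannan–Lovász–Simonovits (KLS) conjecture [BKL26, BK26], a result that we use.

**Summary of Contributions.** We prove the structure theorem in §3, and construct and analyse the test in §4. In §5 we give lower bounds for both terms of the rejection time. Lemmas are proved in the appendices.

## 2 Definitions, and Background on Log-Concave Distributions

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|$ for the operator norm, $\Pi_G$ for orthogonal projection onto $G$, and $\widehat Q$ for the characteristic function of $Q$. For a tensor $T$, $T[v_1,\dots,v_l]$ is the contraction of its first $l$ indices with these vectors, and $T[v^l]=T[v,\dots,v]$.

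**Known results.**

* **(F1)** (KLS inequality [BKL26, Thm. 1.1]; see also [BK26].) There is a universal $K\ge1$ such that $\operatorname{Var}_Lf\le K\|\operatorname{Cov}L\|\,\mathbb E_L|\nabla f|^2$ for all $L\in\mathcal L_d$ and locally Lipschitz $f\in L^2(L)$.
* **(F2)** Products and surjective affine images of log-concave laws are log-concave. A law in $\mathcal L_1$ with standard deviation $\sigma$ has density at most $1/\sigma$ [LV07, §5].
* **(F3)** By Vapnik–Chervonenkis theory [VW96] and McDiarmid's inequality, $\mathbb P(d_{\rm hs}(P_n,P)>C\sqrt{d/n}+s)\le e^{-2ns^2}$ for every $P$.
* **(F4)** For $d_1\times d_2$ matrices $M_a$ and independent standard normals $g_a$, we have $\mathbb E\|\sum g_aM_a\|\le\sqrt{2\nu\log(d_1+d_2)}$, where $\nu=\max\{\|\sum M_aM_a^\top\|,\|\sum M_a^\top M_a\|\}$ [Tro15, Thm. 4.1.1].

Fact (F1) comes from recent preprints. Our parameters are polynomial in $K$, so the earlier bound $K=O(\log d)$ of [Kla23] would give the same results with quasi-polynomial complexity.

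We also need a form of Esseen's smoothing inequality.

**Lemma 1.** *Let $R,R'$ be isotropic laws on $\mathbb R$ with $|\widehat R-\widehat R'|\le\delta$ on $[-r,r]$. If $L$ has density at most $f_*$, then $d_{\rm hs}(R,L)\le2d_{\rm hs}(R',L)+r\sqrt\delta+8f_*/r$.*

**Appell tensors and cumulants.** Let $X\sim Q$ have all moments, and let $M_Q(\theta)=\mathbb Ee^{\langle\theta,X\rangle}$, read as a formal power series. Define symmetric tensors $A_j(x)=A_j^Q(x)$ and $\kappa_j$ of order $j$ by
$$\frac{e^{\langle\theta,x\rangle}}{M_Q(\theta)}=\sum_{j\ge0}A_j(x)[\theta^j],\qquad\log M_Q(\theta)=\sum_{j\ge1}\kappa_j[\theta^j].$$
Factorials are absorbed into these definitions. The entries of $A_j$ are polynomials of degree $j$, with $A_0=1$ and $\mathbb EA_j(X)=0$ for $j\ge1$.

**Definition.** An isotropic law $Q$ is *$(m,B)$-regular* if
$$\mathbb E_Q\langle A_j(X),S\rangle^2\le B^{2j}|S|^2\quad\text{for all tensors }S\text{ of order }j\le m.\tag{2}$$

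This amounts to $m$ eigenvalue inequalities involving moments of order at most $2m$. Discrete laws can satisfy it.

**Lemma 2.** *If $L\in\mathcal L_d$ and $\|\operatorname{Cov}L\|\le\sigma^2$, then $\mathbb E_L\langle A_j^L,S\rangle^2\le(K\sigma^2)^j|S|^2$ for all $j$ and $S$.*

## 3 Polynomially Many Subspaces Explain All Marginals

**Theorem 3.** *Let $X$ be isotropic and log-concave on $\mathbb R^d$, let $1\le k\le d$, and let $\varepsilon\in(0,1/2)$. There is a list of at most $d^{(k/\varepsilon)^C}$ subspaces, each of dimension at most $(k/\varepsilon)^C$, with the following property. For every $k$-dimensional subspace $F$, some listed subspace $G$ satisfies*
$$d_{\rm hs}\big(\langle v,X\rangle,\ \langle\Pi_Gv,X\rangle+|v-\Pi_Gv|\,Z\big)\le\varepsilon\quad\text{for all unit }v\in F,$$
*where $Z$ is an independent standard normal.*

The test needs a constructive version that does not assume log-concavity.

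**Proposition 4.** *Let $r,B\ge1$ and $\delta\in(0,1/2)$. Let $m$ be the least even integer with $m\ge3r^2+\log_2(32/\delta)$, and let $Q$ be $(m,B)$-regular. From $Q$ and the parameters one can generate a random subspace $G$ of dimension at most $(kBr/\delta)^C$ with the following property. For each $k$-dimensional subspace $F$, with probability at least $d^{-(kBr/\delta)^C}$,*
$$\Big|\widehat Q(\theta)-\widehat Q(\Pi_G\theta)\,e^{-|\theta-\Pi_G\theta|^2/2}\Big|\le\delta\quad\text{for all }\theta\in F,\ |\theta|\le r.\tag{3}$$

*Intuition behind the proof.* If (3) fails, some tensor built from $Q$ is large on the part $v$ of $\theta$ that $G$ has missed. Contracting this tensor with $v$ would reveal a direction correlated with $v$. By regularity, the contraction tolerates Gaussian noise of size about $1/\sqrt{\log d}$ *per coordinate*. At that level, pure noise imitates "$v$ plus noise" with inverse-polynomial probability. So we contract with pure noise, add the resulting direction to $G$, and repeat.

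It is important that the correlation obtained is polynomial in $\delta$ and $1/r$, even though the tensor may be exponentially small on $v$. This is what keeps the exponents polynomial.

### 3.1 Flattenings and Random Contractions

Call a tensor of order $j+2$ on $\mathbb R^d$ a *$j$-form* if it is symmetric in its first $j$ indices. We regard it as a matrix-valued function of $j$ vectors. For $0\le l\le j$, its $l$th *flattening* is the $d^{l+1}\times d^{j-l+1}$ matrix obtained by grouping $l$ of the first $j$ indices with the row index and the others with the column index. Let $\|T\|_{\rm fl}$ be the largest operator norm of a flattening. Then $\|T[v]\|_{\rm fl}\le|v|\,\|T\|_{\rm fl}$ and $\|T\|_{\rm fl}\le|T|$.

We use two families of forms. The cumulant $\kappa_j$ is a $(j-2)$-form. The complex tensor
$$\Gamma_j(\theta)=\mathbb E\big[e^{\mathrm i\langle\theta,X\rangle}A_j(X)\big]$$
is identified with the $j$-form $\operatorname{Re}\Gamma_j\otimes e_1e_1^\top+\operatorname{Im}\Gamma_j\otimes e_2e_1^\top$. The value of this form at $v^j$ has operator norm $|\Gamma_j(\theta)[v^j]|$.

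**Lemma 5.** *If $Q$ is $(m,B)$-regular, then $\|\kappa_j\|_{\rm fl}\le(2B)^j$ for $3\le j\le m$. For $1\le j\le m$ we have $|\Gamma_j(\theta)|\le B^j$ and $|\Gamma_j(\theta)-\Gamma_j(\theta')|\le B^j|\theta-\theta'|$.*

The next lemma is the central step.

**Lemma 6.** *Let $1\le j\le m$ and $\eta\in(0,1)$, and let $T$ be a $j$-form with $\|T\|_{\rm fl}\le1$. In time $d^{O(m)}$ one can generate a random vector $u$ such that, for each $v$ with $|v|\le1$ and $\|T[v^j]\|>\eta^j$,*
$$\mathbb P\big(u\neq0,\ \langle u,v\rangle\ge\eta|u|/4\big)\ge d^{-Cm^4/\eta^2}.$$

Now take the parameters of Proposition 4 and put $\lambda=\delta/8$. Given $G$, write $\theta_0=\Pi_G\theta$ and $\theta_1=\theta-\theta_0$. Say that $G$ *settles* $\theta$ if
$$|\kappa_j[\theta_1^j]|\le\lambda^j\quad(3\le j\le m),\qquad|\Gamma_j(\theta_0)[\theta_1^j]|\le\lambda^j\quad(1\le j\le m).\tag{4}$$
The first condition makes $\langle\theta_1,X\rangle$ nearly Gaussian. The second decouples it from $\langle\theta_0,X\rangle$.

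**Lemma 7.** *If $Q$ is isotropic, $|\theta|\le r$, and $G$ settles $\theta$, then the inequality in (3) holds at $\theta$.*

### 3.2 Proof of the Structure Theorem

*Proof of Proposition 4.* Put $\eta=(\lambda/(2Br))^3$ and $s=\lfloor16k/\eta^2\rfloor+1$. Start from $G_0=\{0\}$. Given $G_l$, draw $\theta'$ uniformly from its ball of radius $2r$. Choose $T$ uniformly among the forms
$$\kappa_j/(2B)^j\quad(3\le j\le m),\qquad\Gamma_j(\theta')/B^j\quad(1\le j\le m).$$
By Lemma 5, $\|T\|_{\rm fl}\le1$. Generate $u$ by Lemma 6 and set $G_{l+1}=G_l+\mathbb Ru$. Finally, let $G$ be uniform on $G_0,\dots,G_{s-1}$.

Fix $F$. Suppose that $G_l$ does not settle some $\theta\in F$ with $|\theta|\le r$, and put $v=\theta_1/r$. If the first condition in (4) fails at $j$, then $T=\kappa_j/(2B)^j$ satisfies
$$\|T[v^{j-2}]\|\ge|T[v^j]|>\eta^{j/3}\ge\eta^{j-2}.$$
Suppose instead that the second condition fails at $j$. With probability at least $(\eta^m/2r)^s$ we have $|\theta'-\theta_0|\le\eta^m$. On that event, Lemma 5 shows that $T=\Gamma_j(\theta')/B^j$ satisfies
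$$\|T[v^j]\|>(\lambda/(Br))^j-\eta^m\ge\eta^j.$$
In both cases Lemma 6 gives $|\Pi_{G_{l+1}}v|\ge\eta/4$, with conditional probability at least
$$p_1=(2m)^{-1}(\eta^m/2r)^s\,d^{-Cm^4/\eta^2}.$$
Since $\Pi_{G_{l+1}}v=(\Pi_{G_{l+1}}-\Pi_{G_l})\theta/r$ and $\theta\in F$, this implies
$$\operatorname{tr}(\Pi_F\Pi_{G_{l+1}})-\operatorname{tr}(\Pi_F\Pi_{G_l})\ge\frac{|(\Pi_{G_{l+1}}-\Pi_{G_l})\theta|^2}{|\theta|^2}\ge\frac{\eta^2}{16}.$$

Call step $l$ successful if $G_l$ settles every $\theta\in F$ with $|\theta|\le r$, or if this increment occurs. All $s$ steps are successful with probability at least $p_1^s$. The trace lies in $[0,k]$, so the increment cannot occur $s$ times. Hence $G$ settles all such $\theta$ with probability at least $p_1^s/s$, and Lemma 7 gives (3). The stated bounds follow because $m$, $1/\eta$ and $s$ are polynomial in $kBr/\delta$. ∎

*Proof of Theorem 3.* By Lemma 2, $X$ is $(m,\sqrt K)$-regular for every $m$. Apply Proposition 4 with $r=16/\varepsilon$ and $2\delta=(\varepsilon/2r)^2$, and let $p$ be its probability bound. The $d\times k$ matrices with orthonormal columns have a $\delta/(3r)$-net in operator norm of size at most $(9r/\delta)^{dk}$.

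Draw $\lceil p^{-1}(1+dk\log(9r/\delta))\rceil$ independent copies of $G$. With positive probability, the column span of every net point satisfies (3) for some copy. The left side of (3) is $3$-Lipschitz in $\theta$, so every $F$ then satisfies (3), with $2\delta$ in place of $\delta$, for some copy. Apply Lemma 1 with $R'=L$ equal to the law of $\langle v,X\rangle$ and $f_*=1$. ∎

## 4 A Polynomial-Time E-Process

We count arithmetic operations on real numbers. Gaussian and uniform draws, and evaluations of elementary functions and of the normal distribution function, have unit cost. Eigenvector computations have polynomial cost.

**Theorem 8.** *For every $d\ge2$, $1\le k\le d$ and $\varepsilon\in(0,1/2)$, there is a nondecreasing, nonnegative adapted process $\{E_t\}$ with the following properties.*

1. *If $P$ is within total variation distance $c\varepsilon$ of a log-concave law, then $\mathbb E\sup_tE_t\le1$. In particular, $\{E_t\}$ is an e-process for $\mathcal L_d$.*
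2. *If $\Delta_k(P)\ge\varepsilon$, then $\liminf_tt^{-1}\log E_t\ge c\varepsilon^2$ almost surely, and for every $\alpha\in(0,1)$,*
$$\mathbb E\tau_\alpha\le d^{C/\varepsilon^2}+C\varepsilon^{-2}\log(1/\alpha).$$
3. *$E_t$ is computable in $C_{k,\varepsilon}\,t^C\,d^{(k/\varepsilon)^C}$ operations, where $C_{k,\varepsilon}$ depends only on $k$ and $\varepsilon$.*

Thus the rate at which evidence accumulates does not depend on the dimension, and the bound on the number of observations does not depend on $k$. Throughout this section, set
$$B=800\sqrt K,\quad\gamma=\frac{\varepsilon}{10^4B^4},\quad f_*=32B^2,\quad r=\frac{8f_*}\gamma,\quad\delta=\frac{\gamma^2}{2r^2}.$$
Take $m$ as in Proposition 4, so that $m=O(\varepsilon^{-2})$. Let $n_0=\lceil C_0d^{4m}/\gamma^2\rceil$ for a large universal constant $C_0$.

### 4.1 Reduction to a Low-Dimensional Problem

For a law $Q$ on $\mathbb R^d$ and a $d\times k$ matrix $W$ with $\|W\|\le1$, let $Q_W$ be the law of
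$$W^\top X+(\mathrm{Id}-W^\top W)^{1/2}Z,$$
where $X\sim Q$ and $Z\sim N(0,\mathrm{Id}_k)$ are independent. If $Q$ is isotropic, then so is $Q_W$. If $Q$ is log-concave, then so is $Q_W$, by (F2).

**Lemma 9.** *Let $Q$ be $(m,B)$-regular. From $Q$ one can generate a random $W$ with $\|W\|\le1$ and the following property. For each $d\times k$ matrix $V$ with orthonormal columns, with probability at least $p_*=d^{-(k/\varepsilon)^C}$,*
$$|\widehat Q(V\xi)-\widehat{Q_W}(\xi)|\le2\delta\quad\text{for all }|\xi|\le r.$$

The law $Q_W$ is $k$-dimensional, so it can be checked against a fixed table. Let $\mathcal L_k^*$ consist of the laws in $\mathcal L_k$ whose mean has norm at most $14$ and whose standard deviation in every direction lies in $[1/f_*,8]$.

**Lemma 10.** *There are a finite set $\mathcal T\subset\mathcal L_k^*$ and a finite set $\mathcal H$ of halfspaces, depending only on $k$ and $\varepsilon$, such that for every isotropic law $R$ on $\mathbb R^k$,*
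$$D(R):=\min_{L\in\mathcal T}\max_{H\in\mathcal H}|R(H)-L(H)|\quad\text{satisfies}\quad\Big|D(R)-\inf_{L\in\mathcal L_k^*}d_{\rm hs}(R,L)\Big|\le\frac\gamma2.$$

### 4.2 Filtering, and the Testing Algorithm

**Algorithm 1** (input $x_1,\dots,x_n$).

1. Set $w_i=1/n$ for all $i$.
2. If $\sum w_i<1-2\gamma$, reject. Let $Q$ be the law with mass proportional to $w_i$ at $x_i$. If $\operatorname{Cov}Q$ is singular, reject. Otherwise change coordinates affinely to make $Q$ isotropic.
3. If $Q$ is not $(m,B)$-regular, let $j$ be the lowest order at which (2) fails. Choose a unit tensor $S$ maximising $\mathbb E_Q\langle A_j,S\rangle^2$, and put $\phi=\langle A_j,S\rangle$. Multiply each $w_i$ by $1-\phi(x_i)^2/\max_{l:w_l>0}\phi(x_l)^2$, and return to step 2.
4. Draw $\lceil n/p_*\rceil$ independent matrices $W$ by Lemma 9. Reject if $D(Q_W)>4\gamma$ for any of them. Otherwise accept.

Each downweighting sets a further weight to zero, so there are at most $n$ rounds. Whenever $\sum w_i\ge1-2\gamma$, the law $Q$ is within total variation distance $2\gamma$ of $P_n$.

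Empirical moments alone would not give exponentially small error probabilities with a dimension-free rate. Filtering does, because it tolerates a fraction $\gamma$ of arbitrary points. Call a sample *typical for* $L\in\mathcal L_d$ if $d_{\rm hs}(P_n,L)\le\gamma$ and there is $I\subset\{1,\dots,n\}$ with $|I^c|\le\gamma n$ such that
$$\frac1n\sum_{i\in I}\phi(x_i)^2\le2\,\mathbb E_L\phi^2\quad\text{for all polynomials }\phi\text{ of degree at most }m.\tag{5}$$
This notion is affine invariant.

**Lemma 11.** *If $P$ is within total variation distance $\gamma/4$ of $L\in\mathcal L_d$ and $n\ge n_0$, then the sample is typical for $L$ with probability at least $1-2e^{-\gamma^2n/2}$.*

**Lemma 12.** *On a sample typical for $L$, Algorithm 1 reaches step 4. In the final coordinates, $d_{\rm hs}(Q,L)\le3\gamma$ and $L\in\mathcal L_d^*$.*

### 4.3 Validity, and Bounds on the Rejection Time

*Proof of Theorem 8.* Let $\psi_n$ be the indicator that Algorithm 1 rejects $X_1,\dots,X_n$. Put $a=\gamma^2/4$ and define
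$$E_t=\sum_{n=n_0}^te^{an/2}\psi_n.$$
Weighted sums of rejection indicators were also used as e-processes in [RR26b].

*Validity.* Suppose the sample is typical for $L$, and take $Q$ from Lemma 12. For every $W$ we have $L_W\in\mathcal L_k^*$, since its covariance is $W^\top(\operatorname{Cov}L)W+\mathrm{Id}-W^\top W$ and its mean has norm at most $14$. Conditioning on $Z$ gives
$$d_{\rm hs}(Q_W,L_W)\le d_{\rm hs}(Q,L)\le3\gamma.$$
By Lemma 10, $D(Q_W)\le4\gamma$, so the algorithm accepts. Lemma 11 now gives $\mathbb E\psi_n\le e^{-an}$ for $n\ge n_0$. Therefore $\mathbb E\sup_tE_t\le\sum_{n\ge n_0}e^{-an/2}\le1$.

*Power.* Suppose $\Delta_k(P)\ge\varepsilon$. Fix $J$ such that $J_\#P$ is at distance more than $\varepsilon/2$ from $\mathcal L_k$. By (F3), $d_{\rm hs}(P_n,P)\le\gamma$ except with probability $e^{-\gamma^2n/2}$.

Condition on such a sample, and suppose the algorithm reaches step 4. Then $Q$ is regular and $d_{\rm hs}(Q,P)\le3\gamma$. In the final coordinates, $J$ is $V^\top$ followed by an invertible affine map, for some $V$ with orthonormal columns. Except with probability $e^{-n}$, one of the matrices $W$ satisfies the conclusion of Lemma 9 for this $V$.

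If the algorithm nevertheless accepts, Lemma 10 gives $L\in\mathcal L_k^*$ with $d_{\rm hs}(Q_W,L)\le5\gamma$. The one-dimensional marginals of $L$ have densities at most $f_*$. Applying Lemma 1 in each direction of $\mathbb R^k$ yields
$$d_{\rm hs}(V^\top_\#Q,L)\le10\gamma+r\sqrt{2\delta}+8f_*/r=12\gamma.$$
Hence $J_\#P$ is within $15\gamma<\varepsilon/2$ of $\mathcal L_k$, a contradiction. This proves $\mathbb P(\psi_n=0)\le e^{-an}$ for $n\ge n_0$.

Since $E_t\ge e^{at/2}\psi_t$, the growth rate follows from the Borel–Cantelli lemma. Moreover,
$$\mathbb P(\tau_\alpha>t)\le e^{-at}\quad\text{for all }t\ge\max\{n_0,\,2a^{-1}\log(1/\alpha)\}.$$
Summing over $t$, and using $n_0\le d^{C/\varepsilon^2}$, bounds $\mathbb E\tau_\alpha$.

*Computation.* All tensors have $d^{O(m)}\le n^C$ entries. So each round of filtering, and each step in the construction of $G$, costs $n^C$ operations. Each $Q_W(H)$ is a weighted average of $n$ normal probabilities, and the numbers $L(H)$ form a fixed table. Multiplying by the number of rounds and of draws proves the last claim. ∎

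*On adaptation.* Neither $k$ nor $\varepsilon$ must be known. Sum the processes for $k\le d$ and $\varepsilon=2^{-l}$, $l\ge2$, with weights $1/(k(k+1)l(l+1))$. The result is an e-process for $\mathcal L_d$. It satisfies the rejection-time bound for each such pair, with $\alpha$ multiplied by the corresponding weight, although we claim no polynomial running time for it.

This mixture has power one against every $P\notin\mathcal L_d$. Indeed, if $\Delta_d(P)=0$, then $P$ charges no hyperplane and is a weak limit of log-concave laws, so $P\in\mathcal L_d$ by [Bor74].

## 5 Tightness of the Rejection Time

A statistical query algorithm sees no data. It may ask for $\mathbb E_P\phi$ for any $\phi:\mathbb R^d\to[-1,1]$, and receives an answer correct up to a stated tolerance. Tolerance $n^{-1/2}$ models $n$ observations.

**Proposition 13.** *Let $\varepsilon\le1/40$.*

1. *For every $d$ there is a law with $\Delta_1(P)\ge\varepsilon$ under which every $\alpha$-valid test has $\mathbb E\tau\ge\log(1/\alpha)/(32\varepsilon^2)$.*
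2. *Let $d\ge d_0(\varepsilon)$. Suppose a statistical query algorithm accepts $N(0,\mathrm{Id})$ and rejects each $P$ with $\Delta_1(P)\ge\varepsilon$, in both cases with probability at least $2/3$. Then it makes more than $e^{\sqrt d/16}$ queries or uses tolerance below $d^{-c/\varepsilon^2}$.*

The second part uses the hidden-direction construction of Diakonikolas, Kane and Stewart [DKS17]. It is a lower bound in that model of computation only. With unlimited computation, (F3) shows that $O(\varepsilon^{-2}(d+\log(1/\alpha)))$ observations suffice. So the proposition indicates that $d^{\Theta(1/\varepsilon^2)}$ is the price of efficiency.

## 6 Discussion

Every failure of log-concavity that is visible in a projection of fixed dimension can be detected in polynomial time, with evidence growing at a dimension-free rate. Neither a density estimate nor the log-concave maximum likelihood estimator is needed.

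The result is theoretical. The constants and the exponent of the running time are far too large for Algorithm 1 to be used as written, and we report no simulations. We do not know whether the running time can be reduced to $C_{k,\varepsilon}d^{O(1/\varepsilon^2)}$.

For small $k$, the guarantee also says nothing about laws whose low-dimensional marginals are all log-concave, such as the uniform law on a high-dimensional sphere. Whether $\Delta_d(P)\ge\varepsilon$ can be detected in polynomial time remains open.

## A Proofs Underlying the Structure Theorem

### A.1 Smoothing, and Bounds on Appell Tensors

*Proof of Lemma 1.* Let $v_r$ be the Fejér density, whose characteristic function is $(1-|t|/r)_+$. In terms of distribution functions, [Fel71, XVI.3, Lemma 1] states that
$$\|F_R-F_L\|_\infty\le2\|(F_R-F_L)*v_r\|_\infty+24f_*/(\pi r).$$
By isotropy, $|\widehat R(t)-\widehat R'(t)|\le\min\{t^2,\delta\}\le|t|\sqrt\delta$ on $[-r,r]$. Fourier inversion gives $\|(F_R-F_{R'})*v_r\|_\infty\le r\sqrt\delta/\pi$. Also $\|(F_{R'}-F_L)*v_r\|_\infty\le d_{\rm hs}(R',L)$. The triangle inequality finishes the proof. ∎

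*Proof of Lemma 2.* We may take $S$ symmetric. Differentiating the generating function in $x_a$ gives $\partial_a\langle A_j,S\rangle=\langle A_{j-1},S[e_a]\rangle$. For $j\ge1$ the polynomial $\langle A_j,S\rangle$ has mean zero, so (F1) yields
$$\mathbb E\langle A_j,S\rangle^2\le K\sigma^2\sum_a\mathbb E\langle A_{j-1},S[e_a]\rangle^2.$$
Induct on $j$, using $\sum_a|S[e_a]|^2=|S|^2$. ∎

*Proof of Lemma 5.* For real $f$, Cauchy–Schwarz and (2) give $|\mathbb E[fA_j]|\le B^j\|f\|_{L^2(Q)}$. Treating real and imaginary parts separately extends this to complex $f$. Both claims about $\Gamma_j$ follow, because $\|e^{\mathrm i\langle\theta,X\rangle}-e^{\mathrm i\langle\theta',X\rangle}\|_{L^2}\le|\theta-\theta'|$ by isotropy.

Let $\Sigma_{ab}=\mathbb E[A_aA_b^\top]$, a $d^a\times d^b$ matrix. By (2), $\|\Sigma_{ab}\|\le B^{a+b}$ for $a,b\le m$. Multiply two generating functions and take expectations to get
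$$\log\frac{M_Q(\theta+\theta')}{M_Q(\theta)M_Q(\theta')}=\log\Big(1+\sum_{a,b\ge1}\langle\theta^{\otimes a},\Sigma_{ab}\,\theta'^{\otimes b}\rangle\Big).$$
Compare the terms of bidegree $(a,b)$, where $a,b\ge1$ and $a+b=j$. On the left we find $\binom ja\kappa_j[\theta^a,\theta'^b]$. On the right we find $\langle\theta^{\otimes a},\Omega\,\theta'^{\otimes b}\rangle$, where
$$\Omega=\sum_{l\ge1}\frac{(-1)^{l-1}}l\sum\Sigma_{a_1b_1}\otimes\dots\otimes\Sigma_{a_lb_l}.$$
The inner sum runs over compositions of $a$ and of $b$ into $l$ positive parts. There are at most $2^j$ terms in all, each of norm at most $B^j$.

Tensor powers span the symmetric tensors. Hence the $d^a\times d^b$ flattening of $\binom ja\kappa_j$ equals $\Omega$ composed on both sides with the orthogonal projections onto symmetric tensors. Its norm is at most $(2B)^j$. ∎

### A.2 Proof of the Contraction Lemma

*Proof of Lemma 6.* Put $\ell=2\sqrt{m\log d}$. We first show that for every $l$-form $U$ with $1\le l\le m$, and standard Gaussian $g\in\mathbb R^d$,
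$$\mathbb E\|U[g]\|_{\rm fl}\le\ell\,\|U\|_{\rm fl}.\tag{6}$$
Let $M_a$ be the block-diagonal matrix formed by all flattenings of $U[e_a]$. Placing the $d$ copies of one block side by side, or on top of each other, gives a flattening of $U$. So the parameter $\nu$ in (F4) is at most $\|U\|_{\rm fl}^2$. Since $d_1+d_2\le2md^m\le d^{2m}$, (6) follows.

*The procedure.* Put $\sigma=\eta/(40m\ell)$. Draw $i$ uniformly from $\{1,\dots,j\}$, and draw $h_1,\dots,h_i$ independently from $N(0,\sigma^2\mathrm{Id})$. Let $U=T[h_2,\dots,h_i]$. The top singular vectors of the flattening of $U[h_1]$ with the largest norm define a linear functional $\Theta$ on forms such that
$$|\Theta(\cdot)|\le\|\cdot\|_{\rm fl},\qquad\Theta(U[h_1])=\|U[h_1]\|_{\rm fl}.$$
Output the vector $u$ defined by $\langle u,x\rangle=\Theta(U[x])$. Note that $|u|\le\|U\|_{\rm fl}$.

*Analysis under a shifted law.* Fix $v$. With probability at least $1/m$, the index $i$ is the least positive integer with $\|T[v^i]\|_{\rm fl}>\eta^i$. Condition on this. Then $\|T[v^l]\|_{\rm fl}\le\eta^l$ for $0\le l<i$.

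Suppose for now that $h_b=v+\sigma g_b$, with independent standard Gaussian vectors $g_b$. Expand multilinearly and apply (6) once for each Gaussian factor. This gives
$$\mathbb E\|U-T[v^{i-1}]\|_{\rm fl}\le\sum_{l\ge1}\binom{i-1}l(\sigma\ell)^l\eta^{i-1-l}\le(e^{1/40}-1)\eta^{i-1}\le\frac{\eta^{i-1}}{39}.$$
In the same way,
$$\mathbb E\|U[v]-T[v^i]\|_{\rm fl}\le\frac{\eta^i}{39},$$
because every term in this difference has fewer than $i$ copies of $v$. Finally,
$$\mathbb E\|U[\sigma g_1]\|_{\rm fl}\le\sigma\ell\,\mathbb E\|U\|_{\rm fl}\le\frac{\eta^i}{39}.$$
By Markov's inequality, except with probability $(1+4+8)/39=1/3$,
$$\|U\|_{\rm fl}\le2\eta^{i-1},\qquad\|U[v]\|_{\rm fl}\ge\tfrac34\eta^i,\qquad\|U[\sigma g_1]\|_{\rm fl}\le\tfrac18\eta^i.$$
On this event,
$$\langle u,v\rangle=\|U[h_1]\|_{\rm fl}-\Theta(U[\sigma g_1])\ge\|U[v]\|_{\rm fl}-2\|U[\sigma g_1]\|_{\rm fl}\ge\frac{\eta^i}2\ge\frac{\eta|u|}4.$$
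In particular, $u\neq0$.

*Removing the shift.* The likelihood ratio of the shifted law of $(h_1,\dots,h_i)$ to the centred law has second moment $e^{i|v|^2/\sigma^2}\le e^{m/\sigma^2}$. By Cauchy–Schwarz, an event of shifted probability at least $2/3$ has centred probability at least
$$\tfrac49e^{-m/\sigma^2}=\tfrac49\,d^{-6400m^4/\eta^2}.$$
Multiplying by $1/m$ completes the proof. ∎

### A.3 From Cumulants to Characteristic Functions

*Proof of Lemma 7.* Put $Y=\langle\theta_1,X\rangle$, $k_j=\kappa_j[\theta_1^j]$ and $c_j=\Gamma_j(\theta_0)[\theta_1^j]$. Then $k_1=0$, $k_2=|\theta_1|^2/2$ and $c_0=\widehat Q(\theta_0)$. Consider the entire functions
$$g(z)=\exp\Big(\sum_{j=2}^mk_jz^j\Big),\qquad f(z)=g(z)\sum_{j=0}^mc_jz^j.$$
By the definitions of $\kappa_j$ and $A_j$, their Taylor coefficients of order $j\le m$ are $\mathbb EY^j/j!$ and $\mathbb E[e^{\mathrm i\langle\theta_0,X\rangle}Y^j]/j!$, respectively.

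On $|z|=2$, (4) gives $|g|\le e^{2r^2+1}$ and $|f|\le2e^{2r^2+1}$. Write $\zeta=2^{-m}e^{2r^2+1}$. By Cauchy's estimates, $\mathbb EY^m/m!\le\zeta$, and the terms of order at least $m$ in the series for $f(\mathrm i)$ have total modulus at most $4\zeta$. Since $m$ is even,
$$\Big|e^{\mathrm iY}-\sum_{j<m}\frac{(\mathrm iY)^j}{j!}\Big|\le\frac{Y^m}{m!}.$$
Therefore $|\widehat Q(\theta)-f(\mathrm i)|\le5\zeta\le\delta/2$, by the choice of $m$.

Finally, $f(\mathrm i)=e^{-|\theta_1|^2/2}e^{z_1}(c_0+z_2)$, where $|z_1|\le8\lambda^3/7$ and $|z_2|\le8\lambda/7$. So $f(\mathrm i)$ is within $2\lambda\le\delta/2$ of $c_0e^{-|\theta_1|^2/2}$. ∎

## B Proofs Underlying the Test

### B.1 The Low-Dimensional Check

*Proof of Lemma 9.* Draw $G$ by Proposition 4, and let $s\ge1$ bound its dimension. Draw $W$ with columns in $G$, its coordinates in an orthonormal basis of $G$ being independent and uniform on $[-1,1]$. Replace $W$ by $0$ if $\|W\|>1$.

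Suppose (3) holds for the column span of $V$, and put $W_0=\Pi_GV$. Since
$$\widehat{Q_W}(\xi)=\widehat Q(W\xi)\,e^{-(|\xi|^2-|W\xi|^2)/2},$$
(3) says that $|\widehat Q(V\xi)-\widehat{Q_{W_0}}(\xi)|\le\delta$ for $|\xi|\le r$.

Let $\rho=\delta/(4r^2)$. With probability at least $(\rho/(ks))^{ks}$, every coordinate of $W$ is within $\rho/(ks)$ of the corresponding coordinate of $(1-\rho)W_0$. Then $\|W\|\le1$ and $\|W-W_0\|\le2\rho$. It follows that $|\widehat{Q_W}(\xi)-\widehat{Q_{W_0}}(\xi)|\le2\rho r+2\rho r^2\le\delta$ for $|\xi|\le r$. Multiplying the two probabilities gives the bound $p_*$. ∎

*Proof of Lemma 10.* Choose $\rho$, depending only on $k$ and $\gamma$, so that all isotropic laws and all laws in $\mathcal L_k^*$ put mass at most $\gamma/8$ outside the ball of radius $\rho$. Put $\zeta=\gamma/(16f_*)$. Let $\mathcal H$ consist of the halfspaces with normal in a $(\zeta/\rho)$-net of the sphere and offset in $\zeta\mathbb Z\cap[-\rho-2\zeta,\rho+2\zeta]$.

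Inside the ball, any halfspace with offset at most $\rho$ in absolute value lies between two parallel members of $\mathcal H$ that are at most $4\zeta$ apart. The slab between them has $L$-mass at most $4\zeta f_*=\gamma/4$. For every other halfspace, the masses under $R$ and $L$ differ by at most $\gamma/8$. So for each $L\in\mathcal L_k^*$,
$$0\le d_{\rm hs}(R,L)-\max_{H\in\mathcal H}|R(H)-L(H)|\le\gamma/2.$$
Choose $\mathcal T$ so that its vectors $(L(H))_{H\in\mathcal H}$ form a $\gamma/2$-net, in supremum norm, of all such vectors with $L\in\mathcal L_k^*$. These lie in $[0,1]^{\mathcal H}$, so a finite choice exists. ∎

### B.2 Analysis of the Filter

*Proof of Lemma 11.* By (F3), $d_{\rm hs}(P_n,P)\le3\gamma/4$ except with probability $e^{-\gamma^2n/2}$. This gives the first condition of typicality.

Let $\Phi$ be the vector of an $L^2(L)$-orthonormal basis of the polynomials of degree at most $m$. Its length is $N\le d^{2m}$. Condition (5) says that $n^{-1}\sum_{i\in I}\Phi(x_i)\Phi(x_i)^\top\preceq2\,\mathrm{Id}$. Let $\Xi$ be the least $|I^c|$ for which this holds. Changing one observation changes $\Xi$ by at most one.

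For a sample from $L$, discard the points with $|\Phi|^2>8N/\gamma$. Their expected number is at most $\gamma n/8$. The truncated matrices $\Phi\Phi^\top\mathbf 1\{|\Phi|^2\le8N/\gamma\}$ have mean at most $\mathrm{Id}$ and expected squared Euclidean norm at most $8N^2/\gamma$. By Chebyshev's inequality, their average exceeds $2\,\mathrm{Id}$ with probability at most $8N^2/(\gamma n)\le\gamma/8$. Hence $\mathbb E_L\Xi\le\gamma n/4$.

Coupling $P$ with $L$ gives $\mathbb E_P\Xi\le\gamma n/2$. McDiarmid's inequality then gives $\mathbb P(\Xi>\gamma n)\le e^{-\gamma^2n/2}$. ∎

*Proof of Lemma 12.* We show by induction that the total weight removed from $I$ never exceeds the total weight removed from $I^c$. Assume this at the start of a round. Then $\sum w_i\ge1-2\gamma$ and $d_{\rm hs}(Q,L)\le3\gamma$. In particular $Q$ does not live on a hyperplane, so step 2 does not reject. We work in the coordinates that make $Q$ isotropic.

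*Upper bounds for $L$.* Fix a unit vector $u$, and let $y=\langle u,x\rangle$ have mean $\mu$ and standard deviation $\sigma$ under $L$. By Chebyshev's inequality for $Q$,
$$L(|y|\le2)\ge3/4-6\gamma\ge1/2.$$
Fact (F2) gives $\sigma\le8$, and Chebyshev's inequality for $L$ then gives $|\mu|\le14$.

*One round of filtering.* Regard $Q$ as a measure on the indices, and put $\beta=Q(I^c)\le\gamma/(1-2\gamma)\le1/400$. For a tensor-valued function $F$ define
$$\|F\|_I=\sup_{|S|=1}\Big(\int_I\langle F,S\rangle^2\,dQ\Big)^{1/2},$$
and define $\|F\|_Q$ likewise by integrating over all indices. For a constant tensor $b$ we have $\|\operatorname{Sym}(b\otimes F)\|_I\le|b|\,\|F\|_I$, where $\operatorname{Sym}$ denotes symmetrisation. With $B_0=8\sqrt K=B/100$, Lemma 2 and (5) give
$$\|A_l^L\|_I\le2B_0^l\qquad(l\le m).$$

Write $M_L/M_Q=\sum_lb_l[\theta^l]$ with symmetric tensors $b_l$ and $b_0=1$. The generating functions give
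$$A_i^Q=b_i+H_i,\qquad H_i=\sum_{l<i}\operatorname{Sym}(b_l\otimes A_{i-l}^L).$$
Let $j$ be the order selected in step 3, and put $\Lambda_i=\max\{B^i,\|A_i^Q\|_Q\}$. Thus $\Lambda_i=B^i$ for $i<j$, and $\Lambda_j^2=\mathbb E_Q\phi^2$. We claim that for $1\le i\le j$,
$$\|H_i\|_I\le B^i/49,\qquad|b_i|\le\Lambda_i/8.$$

Suppose the claim holds below $i$. Then $|b_l|\le B^l$ for all $l<i$, so
$$\|H_i\|_I\le2\sum_{l<i}B^lB_0^{i-l}\le B^i/49.$$
Since $\int A_i^Q\,dQ=0$,
$$(1-\beta)|b_i|=\Big|\int_IH_i\,dQ+\int_{I^c}A_i^Q\,dQ\Big|\le\frac{B^i}{49}+\sqrt\beta\,\Lambda_i.$$
This gives $|b_i|\le\Lambda_i/8$ and proves the claim.

Consequently $\|A_j^Q\|_I\le|b_j|+\|H_j\|_I\le\Lambda_j/2$, and so
$$\int_I\phi^2\,dQ\le\tfrac14\int\phi^2\,dQ.$$
The weight removed at index $i$ is proportional to $w_i\phi(x_i)^2$. Hence this round removes less weight from $I$ than from $I^c$. The induction is complete, and the algorithm reaches step 4.

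*Lower bound on the variance of $L$.* The final $Q$ is regular, and $A_2=(x\otimes x-\mathrm{Id})/2$. So $\mathbb E_Qy^4\le1+4B^4$, and therefore $\mathbb E_Q(y-\mu)^4\le(3B)^4$. Also $\mathbb E_Q(y-\mu)^2\ge1$. The Paley–Zygmund inequality gives $Q(|y-\mu|\ge1/2)\ge1/(144B^4)$. It follows that
$$4\sigma^2\ge L(|y-\mu|\ge1/2)\ge\frac1{144B^4}-6\gamma\ge\frac1{256B^4}.$$
Thus $\sigma\ge1/f_*$ in every direction, and $L\in\mathcal L_d^*$. ∎

## C Proofs of the Lower Bounds

*Proof of Proposition 13.* (1) Put $a=4\varepsilon$. Let the first coordinate have density $(1+a)/3$, $(1-2a)/3$ and $(1+a)/3$ on the three unit intervals of $[0,3]$. Let the other coordinates be independent standard normals. By (1), $\Delta_1(P)\ge\varepsilon$.

Replacing the first coordinate by a uniform one gives $L\in\mathcal L_d$ with $\mathrm{KL}(P\|L)\le\chi^2(P\|L)=32\varepsilon^2$. If $\mathbb E_P\tau<\infty$, then Wald's identity and data processing, applied to the event $\{\tau<\infty\}$, give $\mathbb E_P\tau\cdot\mathrm{KL}(P\|L)\ge\log(1/\alpha)$.

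(2) Let $q=\lfloor1/(400\varepsilon^2)\rfloor\ge4$. Let $Y$ follow the $q$-point Gauss–Hermite quadrature law, which matches the standard normal moments up to order $2q-1$. Its atoms are the zeros of a solution of $f''+(q+\tfrac12-x^2/4)f=0$. By Sturm comparison they are at least $\pi/\sqrt{q+1/2}$ apart.

So at most $3\sqrt q$ atoms lie in $[-2,2]$, and this interval has mass at least $3/4$. Hence some atom has mass at least $1/(4\sqrt q)\ge5\varepsilon$. No atom has mass above $2/3$, by symmetry and because $\mathbb P(Y\ne0)\ge(\mathbb EY^2)^2/\mathbb EY^4=1/3$.

Let $\nu_s$ be the law of $\sqrt{1-s^2}\,Y+sZ$. For small $s$ it is at distance at least $\varepsilon$ from $\mathcal L_1$. Otherwise, along a sequence $s\to0$, there would be log-concave laws within $\varepsilon$ of $\nu_s$ that put mass at least $2\varepsilon$ on shrinking intervals. By (F2) their variances would tend to zero. Then $\nu_s$ would put mass $1-2\varepsilon-o(1)$ on shrinking intervals, contradicting the bound $2/3$.

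Fix such an $s$. The law $\nu_s$ matches the same Gaussian moments as $Y$, and $\chi:=\chi^2(\nu_s\|N(0,1))$ is finite. Let $P_v$ have law $\nu_s$ along the unit vector $v$ and be independently standard normal on $v^\perp$. Then $\Delta_1(P_v)\ge\varepsilon$. Let $\ell_v$ be its density relative to $N(0,\mathrm{Id})$. The Hermite expansion of $\ell_v-1$ starts at degree $2q$, so in $L^2(N(0,\mathrm{Id}))$,
$$|\langle\ell_v-1,\ell_{v'}-1\rangle|\le\chi\,|\langle v,v'\rangle|^{2q}.$$

By a random choice, there are $\lfloor e^{\sqrt d/8}\rfloor$ unit vectors whose pairwise inner products are at most $d^{-1/4}$ in absolute value. Fix a query $\phi$. Suppose that $\mathbb E_{P_v}\phi$ exceeds the Gaussian value by more than $d^{-q/8}$ for $N$ of these vectors. Averaging over them and using Cauchy–Schwarz gives
$$d^{-q/4}\le\chi\,(1/N+d^{-q/2}).$$
Thus $N\le2\chi d^{q/4}$ for large $d$. The same bound holds for deviations of the opposite sign.

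Now answer every query with its Gaussian value. If there are at most $e^{\sqrt d/16}$ queries, each with tolerance at least $d^{-q/8}$, then these answers are valid for all but a fraction $o(1)$ of the $P_v$. Averaging over the algorithm's randomness, some $P_v$ is accepted with probability at least $2/3-o(1)$. This is a contradiction, and $q/8\ge c/\varepsilon^2$ completes the proof. ∎
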